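# Analytic ground states of atoms coupled to massless bosons under the minimal infrared condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griesemer and Hasler proved that the ground state and ground state energy of an atom weakly coupled to a massless Bose field are analytic in the parameters, provided that $\int\|\Gamma(k)\|^2|k|^{-2-2\mu}dk<\infty$ for some $\mu>0$, where $\Gamma$ is the coupling function. We treat the same class of atoms with $\mu=-\frac12$, which is what is needed in general for the energy to be finite. We prove that the energy and the reduced state of the atom are analytic. After a self-consistent shift of the field, the Hamiltonian always has an analytic ground state. The unshifted Hamiltonian has a ground state if and only if the shift is square integrable. No symmetry or positivity is assumed.

## 1. Introduction

### 1.1 The model

Let $X$ be a separable Hilbert space and $\mathcal F$ the symmetric Fock space over $L^2(\mathbb R^d\times I)$, with $I$ finite. Let $\omega$ be measurable, locally bounded and positive a.e.; the main example is $\omega(k)=|k|$. We write $\Omega$ for the vacuum, $N$ for the number operator and $H_f=\int\omega(k)a^*(k)a(k)\,dk$. For a weakly measurable $\mathcal L(X)$-valued function $G$ put
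$$a^*(G)=\int G(k)\otimes a^*(k)\,dk,\qquad a(G)=\int G(k)^*\otimes a(k)\,dk,$$
$$\|G\|_2^2=\int\|G(k)\|^2dk,\qquad \nu(G)=\int\frac{\|G(k)\|^2}{\omega(k)}\,dk .$$
For $p=(s,g)$, with $s\in\mathbb C^\kappa$ near a real point $s_0$ and $g\in\mathbb C$, we study the operator
$$H(p)=H_{\rm at}(s)+H_f+a^*(G_p)+a(G_{\bar p}),\qquad G_p=g\,\Gamma_s,$$
on $X\otimes\mathcal F$. We make two assumptions for $s$ near $s_0$.

**(A)** $H_{\rm at}(s)$ is an analytic family in the sense of Kato, $H_{\rm at}(s)^*=H_{\rm at}(\bar s)$, and $\inf\operatorname{spec}H_{\rm at}(s_0)$ is a simple isolated eigenvalue. Its continuation $E_{\rm at}(s)$ and the Riesz projection $P_{\rm at}(s)$ satisfy
$$\sup_s\,\sup_{q\ge0}\,(1+q)\big\|(H_{\rm at}(s)-E_{\rm at}(s)+q)^{-1}(1-P_{\rm at}(s))\big\|<\infty .$$

**(B)** The map $s\mapsto\Gamma_s$ is analytic with respect to $\|\cdot\|_2$, and $\sup_s\big(\|\Gamma_s\|_2^2+\nu(\Gamma_s)\big)<\infty$.

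Assumption (A) follows from Hypotheses 2 and 3 of [GH]. The resolvent bound is automatic for analytic families of type (A) [GH, Section 2].

### 1.2 Previous results

For $d=3$ and $\omega=|k|$, the main theorem of [GH] gives, at weak coupling, an analytic ground state and ground state energy if
$$\sup_s\int\|\Gamma_s(k)\|^2\,\omega(k)^{-2-2\mu}\,dk<\infty\tag{IR$_\mu$}$$
for some $\mu>0$. The best later results known to me are the following.

* **General atoms.** Hasler and Lange [HL1, HL2] treat certain degenerate ground states, still with an infrared regularization. For $\mu=0$, Bräunlich, Hasler and Lange [BHL] obtain asymptotic expansions in $g$ to all orders, without proving convergence.
* **The two-level spin-boson model with spin-flip symmetry.** Hasler and Herbst [HH] prove analyticity of the energy and the ground state for couplings of order $|k|^{-1/2}$. Abdesselam [Ab] gives a convergent cluster expansion for the energy. Existence of a ground state is also proved in [BBKM] and [HHS]. It holds at weak coupling for more singular couplings too, and fails at strong coupling; see [BHKP].
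* **Other special models.** Abdesselam and Hasler [AH] prove analyticity of the energy for Nelson models. Imura, Izumi, Matsuzawa and Sasaki [IIMS] prove analyticity for quadratic Hamiltonians.
* **Singular couplings without symmetry.** Absence of ground states is proved under various conditions in [AHH, DG]. In the Nelson model the singular part of the coupling is scalar, and an explicit shift of the field restores a ground state [Ar]. For matrix couplings of order $|k|^{-1/2}$, Bach, Ballesteros, Könenberg and Menrath [BBKM, Section 1.3] conjecture that a suitably shifted Hamiltonian has a ground state.

### 1.3 New results

**Theorem.** Assume (A) and (B). There is a polydisc $\mathcal U$ centred at $(s_0,0)$ on which the following statements hold.

**(a)** There are an analytic function $E:\mathcal U\to\mathbb C$, an analytic map $p\mapsto\rho_p$ into the trace class of $X$, and a constant $c$ with the following properties. For real $p$, we have $E(p)=\inf\operatorname{spec}H(p)$, the operator $\rho_p$ is a density matrix, and
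$$\big|\inf\operatorname{spec}(H(p)+B)-E(p)-\operatorname{tr}(\rho_pB)\big|\le c\|B\|^2\quad\text{for all }B=B^*\in\mathcal L(X).\tag{1}$$
If nothing depends on $s$ and $H_{\rm at}$ has spectral gap $\Delta$, then $E$ extends analytically to the disc $|g|^2\nu(\Gamma)<\Delta/2500$.

**(b)** Put $m_p(k)=\operatorname{tr}(\rho_pG_p(k))$ and $h_p=m_p/\omega$, and define
$$\hat H(p)=H_{\rm at}(s)+H_f+a^*(G_p-m_p)+a(G_{\bar p}-m_{\bar p})+B_p,\tag{2}$$
$$B_p=\int\big(\omega\,\overline{h_{\bar p}}\,h_p-\overline{h_{\bar p}}\,G_p-h_p\,G_{\bar p}^*\big)\,dk.\tag{3}$$
This is $H(p)$ after the substitution $a\to a-h_p$, $a^*\to a^*-\overline{h_{\bar p}}$. There is an analytic, nowhere vanishing map $\Phi:\mathcal U\to X\otimes\mathcal F$ with
$$\hat H(p)\Phi_p=E(p)\Phi_p,\qquad \sup_p\|2^N\Phi_p\|<\infty .$$
For real $p$, $E(p)=\inf\operatorname{spec}\hat H(p)$ and this eigenvalue is simple.

**(c)** For real $p$, $H(p)$ has a ground state if and only if $h_p\in L^2$. The ground state is then unique.

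**(d)** If $h_p,h_{\bar p}\in L^2$, then $e^{-a^*(h_p)}e^{a(h_{\bar p})}\Phi_p$ is a nonzero eigenvector of $H(p)$ with eigenvalue $E(p)$. It is analytic on every open set on which $\|h_p\|_2+\|h_{\bar p}\|_2$ is locally bounded.

**Corollary 1.** Assume (A), (B) and one of the following conditions.

1. (IR$_0$) holds.
2. There are a unitary $J$ commuting with all $H_{\rm at}(s)$ and a phase $\zeta\ne1$ such that $J\Gamma_s(k)J^{-1}=\zeta\Gamma_s(k)$.

Then $H(p)$ has an eigenvalue and an eigenvector that are jointly analytic in $(s,g)\in\mathcal U$. For real $p$ they are the ground state energy and the unique ground state.

Case 1 contains the theorem of [GH] and shows that the energy series of [BHL] converges. Case 2 extends the analyticity theorem of [HH] to general atoms with a symmetry and to all couplings satisfying (B).

Without symmetry, binding can be restored by tuning one parameter.

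**Corollary 2.** Let $H_0$ be self-adjoint with a simple isolated ground state $\varphi$. Let $A=A^*$ be bounded, with $\langle\varphi,A\varphi\rangle=0$ and $A\varphi\neq0$. Take
$$H_{\rm at}(s)=H_0+sA,\qquad\Gamma(k)=f(k)A,$$
where $f,\ f/\sqrt\omega\in L^2$ and $f/\omega\notin L^2$.

There is a real-analytic function $s_*$ with $s_*(0)=0$ such that, for small real $s$ and small real $g\ne0$, $H(s,g)$ has a ground state exactly when $s=s_*(g)$. Along this curve the ground state can be chosen analytic in $g$.

If $H_0=\operatorname{diag}(0,1,2)$ and $A_{ij}=1-\delta_{ij}$, then $H(0,g)$ has no ground state for small real $g\neq0$, although the coupling is purely off-diagonal.

The infrared conditions are optimal for this class of models. For $X=\mathbb C$ and real $g\neq0$, the energy is $-\infty$ if $\nu(\Gamma)=\infty$, and there is no ground state if (IR$_0$) fails [De]. For $\|\Gamma(k)\|\sim|k|^\beta$ in three dimensions, [GH] requires $\beta>-\frac12$, whereas the Theorem covers all $\beta>-1$. Like [GH], we consider only linear coupling and small $g$.

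### 1.4 Method

We approximate the field by finitely many modes and look for an eigenvector of the form $e^S(\varphi+u)$. The exponential ansatz comes from coupled cluster theory [CK]. For gapped spin systems it was developed by Kirkwood and Thomas [KT] and turned into a contraction argument by Datta and Kennedy [DK].

Two estimates make it work for a massless field. The first is a family of weighted $\ell^1$ norms in which the contraction constant depends on the coupling only through $\nu(G)$. The second uses the freedom in the weights to bound the Fock norm. In Section 4.3 we also use an idea from [HHS], where the number of soft bosons is controlled by a second derivative of the energy.

## 2. Preliminaries

**Fixing the atomic projection.** Let $P=P_{\rm at}(s_0)=|\varphi\rangle\langle\varphi|$ and $Q=1-P$. For $s$ near $s_0$ the operator
$$U(s)=\big(1-(P_{\rm at}(s)-P)^2\big)^{-1/2}\big(P_{\rm at}(s)P+(1-P_{\rm at}(s))Q\big)$$
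is analytic and satisfies $U(s)^{-1}=U(\bar s)^*$ and $U(s)PU(s)^{-1}=P_{\rm at}(s)$; see [Ka, I.4.6]. The Theorem is invariant under conjugation by $U(s)$ and subtraction of $E_{\rm at}(s)$.

We may therefore replace $H_{\rm at}(s)$ by an operator $T=T(s)$ that commutes with $P$ and, for some $M\ge1$, satisfies
$$T\varphi=0,\qquad \|(T+q)^{-1}Q\|\le\frac{M}{1+q}\quad(q\ge0).\tag{4}$$
The reduced resolvent in (4) is analytic in $s$ [GH, Appendix B]. For real $s$, (4) gives $T\ge Q/M$.

**Domains.** We use the standard bounds
$$\|a(G)\psi\|^2\le\nu(G)\|H_f^{1/2}\psi\|^2,\qquad \|a^*(G)\psi\|^2\le\nu(G)\|H_f^{1/2}\psi\|^2+\|G\|_2^2\|\psi\|^2.\tag{5}$$
By (4) and the spectral theorem for $H_f$, the operator $T+H_f$ is closed on $\operatorname{Dom}T\cap\operatorname{Dom}H_f$, and $\|(H_f+\lambda)(T+H_f+\lambda)^{-1}\|\le M$ for $\lambda>0$. By (5), $\|a^\#(G)(T+H_f+\lambda)^{-1}\|\to0$ as $\lambda\to\infty$.

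Hence $H(p)$ is closed on the same domain and $H(p)^*=H(\bar p)$. The algebraic tensor product of $\operatorname{Dom}T(s)$ with any core of $H_f$ is a core. The same statements hold for $\hat H(p)$, because $|m_p(k)|\le\|\rho_p\|_1\|G_p(k)\|$.

For $f\in L^2$ and $\theta\ge1$, the inequality $(n+l)!/n!\le2^{n+l}l!$ gives
$$\big\|\theta^N a^\#(f)^l(\sqrt2\,\theta)^{-N}\big\|\le(\sqrt2\,\theta\|f\|_2)^l\sqrt{l!}\,.\tag{6}$$

**Analytic functions.** A Banach-space-valued analytic function on a polydisc with real centre vanishes if it vanishes at the real points. We use two standard consequences. If its values at real points lie in a closed subspace, then all its values do. A uniformly bounded sequence of such functions that converges in norm at the real points converges locally uniformly (Vitali's theorem).

## 3. Finitely many modes

Fix $\omega_1,\dots,\omega_L>0$. We identify $X\otimes\mathcal F(\mathbb C^L)$ with the space of formal series $f=\sum_\alpha f_\alpha z^\alpha$, $f_\alpha\in X$, for which
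$$\|f\|^2=\sum_\alpha\alpha!\,\|f_\alpha\|^2<\infty.$$
Then $a_j^*=z_j$, $a_j=\partial_j$, and the field energy is $D=\sum_j\omega_jz_j\partial_j$. Consider
$$H=T+D+B+\sum_j(z_jG_j+F_j\partial_j),$$
where $T$ is as in (4) and $B,G_j,F_j\in\mathcal L(X)$. We call the data *self-adjoint* if $T=T^*$, $B=B^*$ and $F_j=G_j^*$. We call them *analytic* in a parameter if $(T+q)^{-1}Q$, $B$, $G_j$ and $F_j$ are. The parameter may range over an open subset of a Banach space.

Throughout this section we assume
$$0<\varepsilon\le\varepsilon_0:=\frac1{50M},\qquad\|B\|\le\varepsilon,\qquad \nu:=\sum_j\frac{\max(\|G_j\|,\|F_j\|)^2}{\omega_j}<\varepsilon^2.\tag{7}$$
Choose $\gamma_j>\max(\|G_j\|,\|F_j\|)$ with $\sum_j\gamma_j^2/\omega_j\le\varepsilon^2$. Constants denoted by $C$ or $C_1$ depend only on $M$.

For $r\in[0,\infty)^L$ let
$$|f|_r=\sum_\alpha\|f_\alpha\|r^\alpha .$$
This is submultiplicative when one factor is scalar, and $|(D+q)f|_r=|Df|_r+q|f|_r$ for $q\ge0$. Call $r$ *admissible* if
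$$r_j=\frac{\gamma_j}{\varepsilon\omega_j}+\frac{x_j}{\gamma_j},\qquad x_j\ge0,\quad\sum_jx_j\le\varepsilon .$$
For admissible $r$ we have
$$\sum_j\gamma_j|z_jf|_r\le2\varepsilon|f|_r,\qquad\sum_j\gamma_j|\partial_jf|_r\le\varepsilon|Df|_r.\tag{8}$$
The first bound follows from $\sum_j\gamma_jr_j\le2\varepsilon$, and the second from $\gamma_j/r_j\le\varepsilon\omega_j$.

### 3.1 The eigenvalue equation

**Lemma 1.** There are $E\in\mathbb C$, a scalar series $S$ with $S_0=0$, and a series $u$ with coefficients in $QX\cap\operatorname{Dom}T$ such that $\Psi=e^S(\varphi+u)$ satisfies $H\Psi=E\Psi$ coefficientwise. For every admissible $r$,
$$|E|+|DS|_r\le8\varepsilon,\qquad |DS|_r+|(1+D)u|_r\le24M\varepsilon<1.\tag{9}$$
The objects $E,S,u$ do not depend on $\varepsilon,\gamma,r$. For analytic data satisfying (7), $E$ and all coefficients of $S$, $u$ and $\Psi$ are analytic.

*Proof.* Consider pairs $(\sigma,u)$, where $\sigma$ is a scalar series with $\sigma_0=0$ and $u$ is $QX$-valued, with the norm $|\sigma|_r+|(1+D)u|_r$. Put $S=D^{-1}\sigma$, $v=\varphi+u$, and
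$$W=Bv+\sum_j\big(z_jG_jv+(\partial_jS)F_jv+F_j\partial_ju\big),\qquad w=\langle\varphi,W\rangle_X .$$
Define
$$\Lambda(\sigma,u)=\big(w_0-w,\ (T+D)^{-1}(wu-QW)\big).$$

On the closed unit ball we have $|v|_r\le2$, so (8) gives
$$|W|_r\le2\varepsilon+4\varepsilon+2\varepsilon|\sigma|_r+\varepsilon|Du|_r\le8\varepsilon .$$
By (4), the norm of $\Lambda(\sigma,u)$ is at most $8\varepsilon+16M\varepsilon\le24M\varepsilon$.

For two points of the ball at distance $\delta$,
$$|W-W'|_r\le4\varepsilon|u-u'|_r+2\varepsilon|\sigma-\sigma'|_r+\varepsilon|D(u-u')|_r\le4\varepsilon\delta ,$$
and hence $|wu-w'u'|_r\le12\varepsilon\delta$. Thus $\Lambda$ is a contraction of the ball, with constant at most $20M\varepsilon<\frac12$.

At the fixed point put $E=w_0$, so that $\sigma=E-w$. Then (9) holds, and
$$e^{-S}He^Sv=(T+D)u+\sigma v+W=wu-QW+(E-w)v+W=Ev .$$

The iterates $\Lambda^n(0,0)$ are polynomials in $z$ that do not involve $\varepsilon,\gamma,r$. Hence neither does their limit. For analytic data their coefficients are analytic. The choice $x_j=\varepsilon/L$ gives $r_j\ge1/(L\sqrt{\omega_j})$, so each coefficient converges uniformly in the parameter, as does $w_0$. ∎

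Let $\Pi$ be the projection onto the monomials with $\alpha\cdot\omega\le1$. There are finitely many of them. Put $\|f\|_*=\|(1+D)^{1/2}2^Nf\|$.

**Lemma 2.** We have $\|\Psi-\Pi\Psi\|_*\le48M\varepsilon\|\Pi\Psi\|_*<\infty$. In particular, $\Psi$ is an eigenvector of $H$ in Fock space. For analytic data, $2^N\Psi$ is analytic.

*Proof.* Put
$$Y=B-E+\sum_j(z_jG_j+F_j\partial_j),\qquad Z=-(T+D)^{-1}(1-\Pi)Y.$$
The eigenvalue equation gives $\Psi=\Pi\Psi+Z\Psi$. For $q>1$ we have $(1+q)\|(T+q)^{-1}\|\le2M$. By (8) and (9), it follows that
$$|(1+D)Zf|_r\le22M\varepsilon\,|(1+D)f|_r .$$
Also $|(1+D)\Psi|_r<\infty$, since $|S|_r\le|DS|_r/\min_j\omega_j$. Therefore $\Psi=\sum_{l\ge0}Z^l\Pi\Psi$ coefficientwise.

The first bound in (5) and its adjoint give
$$\|Zf\|_*\le2M\|(1+D)^{-1/2}2^NYf\|\le2M\big(9\varepsilon+2\varepsilon+\tfrac12\varepsilon\big)\|f\|_*\le24M\varepsilon\|f\|_* .$$
Since $\Pi\Psi$ is a polynomial, the same series converges in $\|\cdot\|_*$. This proves the bound.

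It follows that $D\Psi$, $Y\Psi$ and $T\Psi=-(D+Y)\Psi$ lie in Fock space. For analytic data, $2^N\Psi$ is locally bounded and has analytic coefficients, so it is analytic. ∎

**Lemma 3.** For self-adjoint data, $E=\inf\operatorname{spec}H$ and this eigenvalue is simple.

*Proof.* By (5), $H\ge T+\frac12D-2\varepsilon$. The spectrum of $T+\frac12D$ below $1/M$ consists of finitely many eigenvalues of finite multiplicity. Moreover $\langle\varphi,H\varphi\rangle\le\varepsilon<1/M-2\varepsilon$. By the min-max principle, $H$ has a ground state $\psi$. By Lemma 2 its energy is $E-q$ for some $q\geq0$.

The Cauchy–Schwarz inequality gives $|(1+D)\psi|_r\le e^{|r|^2/2}\|(1+D)\psi\|<\infty$. Write
$$e^{-S}\psi=fv+y,\qquad f=\langle\varphi,e^{-S}\psi\rangle_X,\quad v=\varphi+u.$$
Then $y$ is $QX$-valued, and $\eta:=|(D+q)f|_r+|(1+D)y|_r$ is finite. Using $H\Psi=E\Psi$, the equation $(H-E+q)\psi=0$ becomes
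$$\big((D+q)f\big)v+(T+D+q)y+R=0,$$
where
$$R=\sum_j(\partial_jf)F_jv+(DS-E+B)y+\sum_j\big(z_jG_j+(\partial_jS)F_j+F_j\partial_j\big)y .$$
By (8) and (9), $|R|_r\le12\varepsilon\eta$. Applying $P$ and $Q$ gives
$$(D+q)f=-\langle\varphi,R\rangle_X,\qquad(T+D+q)y=\langle\varphi,R\rangle_X\,u-QR .$$
Thus $\eta\le(1+2M)|R|_r\le36M\varepsilon\eta$, so $\eta=0$. Since $\psi\ne0$, it follows that $q=0$, $y=0$ and $f$ is constant. ∎

### 3.2 A uniform bound on the Fock norm

Let $b\cdot z$ be the linear part of $S$. The next lemma shows that this is the only part of $S$ that can cause an infrared divergence.

**Lemma 4.** If $\nu<\varepsilon^4$, then $\Theta=e^{-b\cdot z}\Psi$ satisfies $\|3^N(\Pi\Theta-\varphi)\|\le C\varepsilon$.

*Proof.* Choose the $\gamma_j$ so that $\sum_j\gamma_j^2/\omega_j\le\varepsilon^4$. Let $\sigma=DS$. For $|\beta|=l\geq1$, apply (9) with $x_j=\varepsilon\beta_j/l$. Since $l^l\le e^ll!$ and $\beta^\beta\ge\beta!$, we obtain
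$$|\sigma_\beta|\le\gamma^\beta x^{-\beta}\le\Big(\frac e\varepsilon\Big)^l\frac{l!}{\beta!}\,\gamma^\beta.\tag{10}$$

Now fix $\alpha$ with $|\alpha|=n\ge1$ and $\alpha\cdot\omega\le1$, and make the new choice
$$x_j=\frac{\varepsilon}{2e}\,\alpha_j\sqrt{\frac{\omega_j}{n}},\qquad t_j=\frac{x_j}{\gamma_j}.$$
By Cauchy–Schwarz, $\sum_jx_j\le\varepsilon/(2e)$. Also $\sum_jx_j/\sqrt{\omega_j}=\varepsilon\sqrt n/(2e)$. From (10) and $\omega_{j_1}+\omega_{j_2}\ge2\sqrt{\omega_{j_1}\omega_{j_2}}$ we get
$$
\begin{aligned}
|S-b\cdot z|_t&\le\sum_{l\ge2}\Big(\frac e\varepsilon\Big)^l\sum_{j_1,\dots,j_l}\frac{x_{j_1}\cdots x_{j_l}}{\omega_{j_1}+\dots+\omega_{j_l}}\\
&\le\frac12\Big(\frac e\varepsilon\sum_j\frac{x_j}{\sqrt{\omega_j}}\Big)^2\sum_{l\ge2}2^{2-l}=\frac n4 .
\end{aligned}
$$
Since $t$ is dominated by an admissible $r$, we have $|\varphi+u|_t\le2$. Hence $\|\Theta_\alpha\|t^\alpha\le|\Theta|_t\le2e^{n/4}$. Using $\alpha^\alpha\ge\alpha!$, this gives
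$$\alpha!\,\|\Theta_\alpha\|^2\le4e^{n/2}\Big(\frac{2e}\varepsilon\Big)^{2n}\frac{n^n}{\alpha!}\prod_j\Big(\frac{\gamma_j^2}{\omega_j}\Big)^{\alpha_j}.$$
By the multinomial theorem and $n^n\le e^nn!$,
$$\sum_{|\alpha|=n,\ \alpha\cdot\omega\le1}\alpha!\,\|\Theta_\alpha\|^2\le4\big(4e^{7/2}\varepsilon^2\big)^n\le4(12\varepsilon)^{2n}.$$
Finally, $\|\Theta_0-\varphi\|=\|u_0\|\le24M\varepsilon$. Since $36\varepsilon\le0.72$, summing over $n$ proves the lemma. ∎

The linear part is also small if the coupling has zero expectation in the ground state.

**Lemma 5.** There is $\varepsilon_1\in(0,\varepsilon_0]$, depending only on $M$, with the following property. Let the data be analytic in $p$ on a polydisc with real centre, with $\|B\|\le\varepsilon_1$ and $\nu<\varepsilon_1^4$. Suppose that

* $B$, $G_j$ and $F_j$ vanish at the centre;
* for real $p$, the data are self-adjoint and $\langle\Psi_p,G_j\Psi_p\rangle=0$ for all $j$.

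Then $\|2^N\Psi_p\|\le C$ on the whole polydisc.

*Proof.* Write $\varepsilon=\varepsilon_1$. For real $p$, the expectation of $[a_j,H]=\omega_ja_j+G_j$ in the eigenvector $\Psi_p$ vanishes. Lemma 2 justifies this computation. Thus $\langle\Psi_p,a_j\Psi_p\rangle=0$, and by analytic continuation
$$\langle\Psi_{\bar p},a_j\Psi_p\rangle=0\quad\text{for all }p\text{ and }j.\tag{11}$$

Let $\delta(p)=\max(|b(p)|,|b(\bar p)|)$, with the Euclidean norm. This function is continuous and vanishes at the centre. Consider a point where $\delta\le1$. Lemma 4 and (6) give
$$\big\|2^N\big(e^{b\cdot z}\Pi\Theta-\varphi-(b\cdot z)\varphi\big)\big\|\le C(\varepsilon+\delta^2).$$
Creation operators increase the field energy, so $\Pi\Psi=\Pi e^{b\cdot z}\Pi\Theta$. In particular $\|\Pi\Psi\|_*\le C$, and Lemma 2 gives $\|2^N(1-\Pi)\Psi\|\le C\varepsilon$.

The vector $(1-\Pi)(b\cdot z)\varphi$ is the degree-one part of $P(1-\Pi)\Psi$, so its norm is also at most $C\varepsilon$. Altogether,
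$$\big\|2^N\big(\Psi-\varphi-(b\cdot z)\varphi\big)\big\|\le C(\varepsilon+\delta^2)\tag{12}$$
at both $p$ and $\bar p$.

Let $\xi\in\mathbb C^L$ be a unit vector. By (12),
$$\|a(\xi)\Psi_p-\langle\xi,b(p)\rangle\varphi\|\le C(\varepsilon+\delta^2),\qquad\|\Psi_{\bar p}\|\le C.$$
Since $\langle\Psi_{\bar p},\varphi\rangle=1$, (11) yields $|\langle\xi,b(p)\rangle|\le C(\varepsilon+\delta^2)$. The same holds with $p$ and $\bar p$ exchanged. Hence, for some $C_1\ge1$,
$$\delta\le1\quad\Longrightarrow\quad\delta\le C_1(\varepsilon+\delta^2).$$
If $\varepsilon_1<1/(4C_1^2)$, this excludes the value $\delta=1/(2C_1)$. By connectedness, $\delta<1/(2C_1)$ everywhere, and (12) proves the lemma. ∎

## 4. Proof of the Theorem

Let $C_1,\dots,C_L$ now denote the dyadic cubes of side $2^{-n}$ in $[-2^n,2^n)^d\times I$. Let $e_j=|C_j|^{-1/2}1_{C_j}$, and let $\mathfrak h_n$ be their span. The spaces $\mathfrak h_n$ increase, and their union is dense in $L^2((1+\omega^2)dk)$ and in $L^2(\omega\,dk)$. Therefore
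$$\mathcal D_s=\operatorname{Dom}T(s)\otimes_{\rm alg}\bigcup_n\mathcal F_{\rm fin}(\mathfrak h_n)$$
is a core for $H(p)$. Here $\mathcal F_{\rm fin}$ denotes the finite-particle vectors.

The compression $H_n(p)$ of $H(p)$ to $X\otimes\mathcal F(\mathfrak h_n)$ has the form studied in Section 3, with $B=0$ and
$$\omega_j=\frac1{|C_j|}\int_{C_j}\omega\,dk,\qquad G_{j,p}=\int e_jG_p\,dk,\qquad F_{j,p}=G_{j,\bar p}^* .$$
By Cauchy–Schwarz,
$$\frac{\|G_{j,p}\|^2}{\omega_j}\le\frac{\big(\int_{C_j}\|G_p\|\big)^2}{\int_{C_j}\omega}\le\int_{C_j}\frac{\|G_p\|^2}{\omega}.$$
So the number $\nu$ in (7) is at most $\nu_p:=\nu(G_p)+\nu(G_{\bar p})$, for every $n$. By (B), $\nu_p=O(|g|^2)$ uniformly in $s$. Put $c=16/\varepsilon_0$, and choose $\mathcal U$ so that Section 2 applies and
$$81\nu_p<\varepsilon_1^4,\qquad(2c+7M)\nu_p<1\qquad(p\in\mathcal U).\tag{13}$$

### 4.1 The energy and the reduced state

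Apply Lemma 1 with $\varepsilon=\varepsilon_0$ to $H_n(p)+B$. It gives a function $E_n(p,B)$ that is analytic and bounded by $8\varepsilon_0$ on $\mathcal U\times\{\|B\|<\varepsilon_0\}$. Write $E_n(p)=E_n(p,0)$, and let $\rho_p^n\in\mathcal L(X)^*$ be the derivative in $B$ at $B=0$. Cauchy's estimates give $\|\rho^n_p\|\le8$ and
$$|E_n(p,B)-E_n(p)-\rho_p^n(B)|\le c\|B\|^2\qquad(\|B\|\le\varepsilon_0/2).$$

Let $p$ be real, and let $\psi_n$ be the normalized ground state of $H_n(p)$. For small self-adjoint $B$, Lemma 3 gives
$$E_n(p,B)=\inf\operatorname{spec}(H_n(p)+B)\le E_n(p)+\langle\psi_n,B\psi_n\rangle .$$
Equality holds at $B=0$, so $\rho^n_p(B)=\langle\psi_n,B\psi_n\rangle$. Thus $\rho_p^n$ is given by a density matrix for real $p$, and hence by a trace class operator for all $p$. For real $p$ and all $B=B^*$ we have
$$\big|\inf\operatorname{spec}(H_n(p)+B)-E_n(p)-\rho_p^n(B)\big|\le c\|B\|^2.\tag{14}$$
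Indeed, for $\|B\|>\varepsilon_0/2$ the trivial bound $2\|B\|$ suffices.

Because $\mathcal D_s$ is a core, $\inf\operatorname{spec}(H_n(p)+B)$ decreases to $\inf\operatorname{spec}(H(p)+B)$. For $l\ge n$, use $\psi_n$ as a trial vector for $H_l(p)+B$. With (14) this gives
$$E_l(p)+\rho^l_p(B)-c\|B\|^2\le E_n(p)+\rho_p^n(B).$$
Optimizing over $B$ yields
$$\|\rho^l_p-\rho^n_p\|_1^2\le4c\,\big(E_n(p)-E_l(p)\big).$$
So $E_n(p)$ and $\rho^n_p$ converge in norm at real points. By Vitali's theorem they converge on $\mathcal U$ to analytic functions $E(p)$ and $\rho_p$. The limit of (14) is (1).

If nothing depends on $s$, divide $H$ by $\Delta$. Then $M=1$, $\varepsilon_0=1/50$ and $\|F_j\|=\|G_j\|$, so $\nu\le|g|^2\nu(\Gamma)/\Delta$. The argument above uses only (7), and therefore applies when $|g|^2\nu(\Gamma)<\Delta/2500$. This proves (a).

### 4.2 The eigenvector of the shifted Hamiltonian

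Define
$$m_{j,p}=\operatorname{tr}(\rho_p^nG_{j,p}),\qquad m_p^n=\sum_jm_{j,p}e_j,\qquad h^n_p=\sum_j\frac{m_{j,p}}{\omega_j}e_j .$$
The function $m^n_p$ is the orthogonal projection of $\operatorname{tr}(\rho^n_pG_p(\cdot))$ onto $\mathfrak h_n$ in $L^2(dk)$. The function $h^n_p$ is the orthogonal projection of $\operatorname{tr}(\rho^n_pG_p(\cdot))/\omega$ onto $\mathfrak h_n$ in $L^2(\omega\,dk)$. Since $\rho_p^n\to\rho_p$ in trace norm,
$$m^n_p\to m_p\ \text{ in }L^2(dk),\qquad h^n_p\to h_p\ \text{ in }L^2(\omega\,dk).$$

Let $B_p^n$ be (3) with $h^n$ in place of $h$. By Cauchy–Schwarz, $B^n_p\to B_p$ in norm. Let $\tilde H_n(p)$ be the operator (2) on $\mathcal D_s$, with $m^n$ and $B^n$ in place of $m$ and $B$. Then
$$\tilde H_n(p)\chi\to\hat H(p)\chi\qquad(\chi\in\mathcal D_s).\tag{15}$$

The compression $\hat H_n(p)$ of $\tilde H_n(p)$ to $X\otimes\mathcal F(\mathfrak h_n)$ has the analytic data
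$$B^n_p,\qquad G_{j,p}-m_{j,p},\qquad F_{j,p}-\overline{m_{j,\bar p}}\,.$$
They vanish at $g=0$. Since $\|\rho^n_p\|_1\le8$, we have $\|B^n_p\|\le80\nu_p$, and the number $\nu$ for these data is at most $81\nu_p$. Let $\hat E_n(p)$ and $\Phi_p^n$ be the eigenvalue and eigenvector given by Lemma 1.

For real $p$, $\hat H_n(p)$ is the conjugate of $H_n(p)$ by the unitary Weyl operator that implements $a\to a-h^n_p$. This operator commutes with $\mathcal L(X)$. Lemma 3 therefore gives
$$\hat E_n(p)=E_n(p),\qquad\langle\Phi^n_p,(G_{j,p}-m_{j,p})\Phi^n_p\rangle=0 .$$
The first identity extends to $\mathcal U$ by analyticity. By the second identity and (13), Lemma 5 applies. Hence
$$\sup_n\sup_{p\in\mathcal U}\|2^N\Phi^n_p\|\le C.$$

Choose a subsequence along which every Taylor coefficient of $2^N\Phi^n_p$ at the centre of $\mathcal U$ converges weakly. By Cauchy's estimates, $2^N\Phi^n_p$ then converges weakly at every $p$ to a bounded analytic function $2^N\Phi_p$. The normalization $\langle\varphi\otimes\Omega,\Phi_p\rangle=1$ survives the limit, so $\Phi_p\neq0$.

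For $\chi\in\mathcal D_{\bar s}$ and large $n$,
$$\langle\tilde H_n(\bar p)\chi,\Phi^n_p\rangle=E_n(p)\langle\chi,\Phi^n_p\rangle .$$
By (15), $\langle\hat H(\bar p)\chi,\Phi_p\rangle=E(p)\langle\chi,\Phi_p\rangle$. Since $\mathcal D_{\bar s}$ is a core and $\hat H(\bar p)^*=\hat H(p)$, we conclude that $\hat H(p)\Phi_p=E(p)\Phi_p$.

For real $p$ and $B=B^*$, the operators $\hat H_n(p)+B$ and $H_n(p)+B$ are unitarily equivalent. So (14) and (15) give
$$\hat H(p)+B\ge E(p)+\operatorname{tr}(\rho_pB)-c\|B\|^2.\tag{16}$$
Taking $B=0$ shows that $E(p)=\inf\operatorname{spec}\hat H(p)$.

### 4.3 Simplicity, and necessity of $h_p\in L^2$

Fix a real $p$ and drop it from the notation. Let $K$ be either $H-E$ or $\hat H-E$. Let $G'$ be the corresponding coupling function, $G$ or $G-m$. Suppose that $K\psi=0$ and $\|\psi\|=1$.

For bounded $A=A^*$ put $A_0=A-\operatorname{tr}(\rho A)$. By (1) or (16),
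$$K+tA_0+ct^2\|A\|^2\ge0\qquad(t\in\mathbb R).$$
Take the expectation in $\psi+t\chi$, with $\chi\in\operatorname{Dom}K$. The terms of first and second order in $t$ give
$$\langle\psi,A_0\psi\rangle=0,\qquad\langle\chi,K\chi\rangle+2\operatorname{Re}\langle\chi,A_0\psi\rangle+c\|A\|^2\ge0.\tag{17}$$
For $q>0$, the choice $\chi=-(K+q)^{-1}A_0\psi$ yields $2q\|\chi\|^2\le c\|A\|^2$. Apply this to the real and imaginary parts of $G(k)$, with $q=\omega(k)$. We obtain
$$\int\big\|(K+\omega(k))^{-1}(G(k)-m(k))\psi\big\|^2dk\le2c\,\nu(G).\tag{18}$$

We also have the standard pull-through formula
$$a(k)\psi=-(K+\omega(k))^{-1}G'(k)\psi\quad\text{for a.e. }k.\tag{19}$$
To verify it, note that $a(k)\psi\in X\otimes\mathcal F$ for a.e. $k$, since $\psi\in\operatorname{Dom}H_f$. Test $K\psi=0$ against $a^*(f)\chi$, where $f\in\bigcup_n\mathfrak h_n$ and $\chi$ runs through a countable core contained in $\mathcal D_s$. This gives $\langle(K+\omega(k))\chi,a(k)\psi\rangle=-\langle\chi,G'(k)\psi\rangle$ a.e., which is (19).

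*The case $K=\hat H-E$.* Here (18) and (19) give $\|N^{1/2}\psi\|^2\le2c\nu(G)$. We also have
$$E\le\langle\varphi\otimes\Omega,H\varphi\otimes\Omega\rangle=0,\qquad\|B_p\|\le3\nu(G),$$
and, by (5), $H_f+a^*(G')+a(G')\ge-\nu(G')\ge-4\nu(G)$. Hence $\|Q\psi\|^2\le M\langle\psi,T\psi\rangle\le7M\nu(G)$. By (13),
$$1-|\langle\varphi\otimes\Omega,\psi\rangle|^2\le\|Q\psi\|^2+\|N^{1/2}\psi\|^2<1 .$$
No ground state of $\hat H$ is orthogonal to $\varphi\otimes\Omega$, so the eigenvalue is simple. This completes the proof of (b).

*The case $K=H-E$.* Now (19) reads
$$a(k)\psi+h(k)\psi=-(K+\omega(k))^{-1}(G(k)-m(k))\psi .$$
The right side is square integrable in $k$, by (18). Choose $n$ such that the $n$-boson component $\psi^{(n)}$ is nonzero. The function $(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$ is square integrable in $k$. Hence so is $h(k)\psi^{(n)}$, and $h\in L^2$. This is the "only if" part of (c).

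### 4.4 Undoing the shift

Suppose that $h_p,h_{\bar p}\in L^2$. Both functions lie in $\operatorname{Dom}\omega$, since $m_p,m_{\bar p}\in L^2$. Put
$$V_p=e^{-a^*(h_p)}e^{a(h_{\bar p})},\qquad V_p^\dagger=e^{a^*(h_{\bar p})}e^{-a(h_p)}.$$
By (6), $V_p2^{-N}$ is bounded. Its series converges in norm, uniformly for $h_p,h_{\bar p}$ in bounded subsets of $L^2$.

Let $\mathcal C$ be the span of the vectors
$$\eta\otimes a^*(f_1)\cdots a^*(f_l)e^{a^*(f)}\Omega,\qquad\eta\in\operatorname{Dom}T(\bar s),\quad f,f_i\in\operatorname{Dom}\omega .$$
It contains $\mathcal D_{\bar s}$ and is a core for $H(\bar p)$ and $\hat H(\bar p)$. By the canonical commutation relations, $V_p^\dagger$ maps $\mathcal C$ onto itself, and $V_p^\dagger H(\bar p)=\hat H(\bar p)V_p^\dagger$ on $\mathcal C$. Thus, for $\chi\in\mathcal C$,
$$\langle H(\bar p)\chi,V_p\Phi_p\rangle=\langle\hat H(\bar p)V_p^\dagger\chi,\Phi_p\rangle=E(p)\langle\chi,V_p\Phi_p\rangle .$$
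So $H(p)V_p\Phi_p=E(p)V_p\Phi_p$. The vector $V_p\Phi_p$ is nonzero because $V_p^\dagger\mathcal C$ is dense.

The map $p\mapsto m_p\in L^2$ is analytic. Therefore $h_p$ and $\overline{h_{\bar p}}$ are analytic in $L^2$ wherever they are locally bounded, and so is $V_p\Phi_p=(V_p2^{-N})(2^N\Phi_p)$. This proves (d).

For real $p$, $V_p$ is a nonzero multiple of a unitary Weyl operator. Hence $H(p)$ and $\hat H(p)$ are unitarily equivalent, and (b) gives the rest of (c). ∎

## 5. Proofs of the corollaries

**Corollary 1.** In case 1, the bound $|h_p|\le\|\rho_p\|_1\|G_p\|/\omega$ shows that $\|h_p\|_2$ is locally bounded on $\mathcal U$.

In case 2, the unitary $J\otimes\bar\zeta^N$ commutes with $H(p)$ for real $p$. By (1), $\operatorname{tr}(\rho_pJBJ^{-1})=\operatorname{tr}(\rho_pB)$ for all bounded $B$. Hence $m_p=\zeta m_p$, so $m_p=0$ for real $p$ and then for all $p$.

In both cases the claim follows from (a), (c) and (d). ∎

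**Corollary 2.** Here $h_p=g\,\tau(s,g)f/\omega$, where $\tau(s,g)=\operatorname{tr}(\rho_pA)$ is analytic and real at real points. By (c), for real $s$ and real $g\ne0$ a ground state exists exactly when $\tau(s,g)=0$.

By (1), $\tau(s,0)=E_{\rm at}'(s)$. With $R_q=(H_0-E_{\rm at}(0)+q)^{-1}Q$, it follows that
$$\tau(0,0)=0,\qquad\partial_s\tau(0,0)=-2\langle A\varphi,R_0A\varphi\rangle<0 .$$
The implicit function theorem gives $s_*$. On the curve $s=s_*(g)$ we have $m_p=m_{\bar p}=0$. Hence $\hat H=H$ there, and $\Phi_{(s_*(g),g)}$ is the required analytic ground state.

In the three-level example, suppose that $H(0,g)$ has a ground state for a sequence of nonzero real $g\to0$. Then $s_*\equiv0$. So $\Phi_{(0,g)}=\sum_lg^l\phi_l$ is a ground state of $H(0,g)$ for all small real $g$, and (17) gives $\langle\Phi_{(0,g)},A\Phi_{(0,g)}\rangle=0$.

Compare powers of $g$ in the eigenvalue equation, using $\langle\varphi\otimes\Omega,\Phi_{(0,g)}\rangle=1$. This is legitimate because $2^N\Phi$ is analytic and $H_0+H_f$ is closed. We find that $\phi_0=\varphi\otimes\Omega$, that $\phi_1$ is the one-boson function $-f(k)R_{\omega(k)}A\varphi$, and that the vacuum component of $\phi_2$ is $\int|f|^2R_0AR_\omega A\varphi\,dk$. The coefficient of $g^2$ in $\langle\Phi_{(0,g)},A\Phi_{(0,g)}\rangle$ is therefore
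$$\int|f(k)|^2\big\langle(R_{\omega(k)}+2R_0)A\varphi,\ AR_{\omega(k)}A\varphi\big\rangle\,dk .$$
Since $R_qA\varphi=\big(0,\frac1{1+q},\frac1{2+q}\big)$, this number is strictly positive, a contradiction. ∎
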